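\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\II}{I\! I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title[Homogeneity of isoparametric submanifolds]{A direct proof of the homogeneity of isoparametric submanifolds in complex projective and hyperbolic planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'azquez and Vidal-Casti\~neira that the isoparametric submanifolds of $\C P^2$ and $\C H^2$ are open parts of principal orbits of polar actions. The proof treats both spaces at once and uses no classification of hypersurfaces, surfaces or group actions.

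We also simplify their classification of the Terng-isoparametric submanifolds of these spaces.
\end{abstract}

\maketitle

\section{Introduction}

Following Heintze, Liu and Olmos~\cite{HLO06}, we call a submanifold $M$ of a Riemannian manifold \emph{isoparametric} when three conditions hold: its normal bundle is flat, the parallel submanifolds close to $M$ have constant mean curvature in radial directions, and each normal space of $M$ is the tangent space of some totally geodesic submanifold. All submanifolds in this paper are connected.

Let $\bar M^2(c)$ stand for $\C P^2$ or $\C H^2$, with constant holomorphic sectional curvature $c\neq0$. Our main purpose is to give a direct proof of the following result of D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'azquez and Vidal-Casti\~neira~\cite{DDV18}.

\begin{theoremA}
Every isoparametric submanifold of $\bar M^2(c)$ is an open part of a principal orbit of a polar action on $\bar M^2(c)$.
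\end{theoremA}

Here a proper isometric action is \emph{polar} if some totally geodesic submanifold, called a section, meets every orbit and does so orthogonally. The polar actions on $\bar M^2(c)$ are listed in~\cite{PT99} and~\cite{BD13}, but we will not need these lists.

The proof in~\cite{DDV18}, including the shorter variant indicated there, reduces Theorem~A to three other theorems. The first is the classification of isoparametric hypersurfaces in $\C P^2$, taken from~\cite{Do16}, which relies on the theory in spheres. The second is their classification in $\C H^n$~\cite{DDS17}, which goes through four Jordan types, Cartan's formula, a study of focal sets and a rigidity theorem. The third is~\cite[Theorem~2.1]{DDV17} on flat Lagrangian surfaces, which depends in turn on the classification of surfaces with parallel mean curvature.

We use none of them. We show that $M$ carries a moving frame with constant structure coefficients, and this frame produces the group. The one delicate point is that the function $\alpha=\langle S_\xi J\xi,J\xi\rangle$ is constant on an isoparametric hypersurface. In Proposition~\ref{prop:alpha} we encode $d\alpha$ in a quadratic polynomial that must vanish at all roots of a fixed quartic. This leaves one configuration of roots, and a single Lie bracket excludes it. The proof of Theorem~A is in Section~\ref{sec:A}.

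A submanifold is \emph{Terng-isoparametric} (cf.~\cite{T85}) if its normal bundle is flat and its principal curvatures with respect to each locally defined parallel normal field are constant. Our approach also gives the second result of~\cite{DDV18}.

\begin{theoremB}
Up to congruence, the Terng-isoparametric submanifolds of $\bar M^2(c)$ are exactly the open parts of:
\begin{enumerate}[{\rm (i)}]
\item isoparametric submanifolds,
\item Chen's surface in $\C H^2$, and
\item circles, geodesics included.
\end{enumerate}
\end{theoremB}

Chen's surface is recalled in Section~\ref{sec:Chen}, and Theorem~B is proved in Section~\ref{sec:B}. The longest step in~\cite{DDV18} is an elimination showing that a Terng-isoparametric surface has constant K\"ahler angle. We read this fact off the Ricci equation.\medskip

Several of our tools come from earlier work. Lifting isoparametric hypersurfaces by the Hopf map goes back to Wang~\cite{W82}, and it is the starting point of~\cite{Do16} and~\cite{DDS17}. Lemma~\ref{lemma:p} is Cartan's argument~\cite{Ca38} applied to the lift. Ge, Tang and Yan~\cite{GTY15} studied the function $\alpha$ in $\C P^n$, and deduced from known classification results that isoparametric hypersurfaces of $\C P^{2n}$ are homogeneous. Lemma~\ref{lemma:frames} is the basic principle of moving frames~\cite{Gr74}, and an abelian group already appears in the proof of~\cite[Theorem~2.1]{DDV17}.

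For Theorem~B we use standard identities for slant surfaces~\cite{C90}. Hypersurfaces with constant principal curvatures were classified in~\cite{W83} and~\cite{BD07}. We need only the first step of the argument of Berndt and D\'{\i}az-Ramos~\cite{BD07}, which we reproduce for both signs of $c$. To our knowledge, the proof of Proposition~\ref{prop:alpha} is new.

\section{Preliminaries}\label{sec:prelim}

We rescale the metric so that $c=4\epsilon$ with $\epsilon=\pm1$, and write $\bar M=\bar M^2(c)$. We pass to the universal cover of the submanifold $M$, so $M$ is immersed and simply connected. A flat normal bundle then has a global parallel frame.

\subsection{Submanifold geometry}

The curvature tensor of the Levi-Civita connection $\bar\nabla$ of $\bar M$ is
\[
\bar R(X,Y)Z=\epsilon\bigl(\langle Y,Z\rangle X-\langle X,Z\rangle Y+\langle JY,Z\rangle JX-\langle JX,Z\rangle JY-2\langle JX,Y\rangle JZ\bigr).
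\]
We write $\nabla$, $\nabla^\perp$, $\II$ and $S_\xi$ for the Levi-Civita connection, normal connection, second fundamental form and shape operators of $M$. For parallel normal fields $\xi,\eta$, the Codazzi and Ricci equations are
\begin{align*}
\langle\bar R(X,Y)Z,\xi\rangle&=\langle(\nabla_XS_\xi)Y-(\nabla_YS_\xi)X,Z\rangle,\\
\langle\bar R(X,Y)\xi,\eta\rangle&=-\langle[S_\xi,S_\eta]X,Y\rangle.
\end{align*}
If $M$ is a surface with orthonormal tangent and normal frames $U_1,U_2$ and $\xi,\eta$, the Gauss equation gives its curvature as
\begin{equation}\label{eq:Gauss}
K=\epsilon(1+3\langle JU_1,U_2\rangle^2)+\det S_\xi+\det S_\eta .
\end{equation}

\begin{lemma}\label{lemma:surface}
Let $M$ be a complex or Lagrangian surface with flat normal bundle.
\begin{enumerate}[{\rm (a)}]
\item If $\xi$ is parallel and $S_\xi$ has two distinct constant eigenvalues, then $\nabla S_\xi=0$ and $M$ is flat.
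\item $M$ is not complex.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take an orthonormal frame with $S_\xi U_i=\lambda_iU_i$. Since $TM$ is invariant under $\bar R$, the Codazzi equation reads $(\lambda_2-S_\xi)\nabla_{U_1}U_2=(\lambda_1-S_\xi)\nabla_{U_2}U_1$. The left side is a multiple of $U_1$ and the right side is a multiple of $U_2$. Both vanish, so the frame is parallel.

(b) This is a special case of~\cite[Theorem~19]{ADS04}, and we include a proof. If $M$ is complex, then $S_{J\xi}=JS_\xi=-S_\xi J$. For unit $X$ and $\xi$, the Ricci equation applied to $X,JX,\xi,J\xi$ gives $-2\epsilon=2|S_\xi X|^2$. So $\epsilon=-1$ and $S_\xi$ has eigenvalues $\pm1$. Then $K=0$ by~(a), whereas $K=-6$ by~\eqref{eq:Gauss}.
\end{proof}

\subsection{The Hopf map}

Give $\C^3$ the scalar product $\langle z,w\rangle=\operatorname{Re}(\epsilon z_0\bar w_0+z_1\bar w_1+z_2\bar w_2)$ and its flat connection $D$. The quadric $Q=\{z:\langle z,z\rangle=\epsilon\}$ has constant curvature, and the Hopf map $\pi\colon Q\to\bar M$ is a semi-Riemannian submersion. Its fibers are geodesics tangent to $v=iz$, and $\langle v,v\rangle=\epsilon$. On the horizontal space $(\C z)^\perp$, the complex structure $J$ is multiplication by~$i$.

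Let $\tilde M$ be the circle bundle induced over $M$. It is a Riemannian or Lorentzian submanifold of $Q$. We identify a vector field $Y$ along $M$ with its horizontal lift. Then $D_vY=iY$, and for horizontal $X$ the horizontal part of $D_XY$ is $\bar\nabla_XY$.

Suppose that $\xi$ is a parallel unit normal field such that $T=-J\xi$ is tangent to $M$, and write $S=S_\xi$. By the preceding formulas, $D_X\xi=-AX$ for all $X\in T\tilde M$, where the shape operator $A$ of $\tilde M$ is given by
\[
Av=T,\qquad AX=SX+\epsilon\langle X,T\rangle v\quad\text{for horizontal }X.
\]
Put $\alpha=\langle ST,T\rangle$, and let $S_0$ be the compression of $S$ to the orthogonal complement of $T$ in $TM$. Thus $\tr S_0=\tr S-\alpha$. Expanding along the row and column of $v$, we find that the characteristic polynomial of $A$ is
\begin{equation}\label{eq:p}
p(x)=\det(x-A)=x\det(x-S)-\epsilon\det(x-S_0).
\end{equation}

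\subsection{Moving frames and orbits}\label{subsec:frames}

Let $G$ be $U(3)$ if $\epsilon=1$ and $U(1,2)$ if $\epsilon=-1$, with Lie algebra $\g g$. It acts properly and isometrically on $\bar M$. The columns of an element of $G$ are a point $z\in Q$ and a unitary basis of the horizontal space at $z$. Let $e_0=(1,0,0)$ and $o=\pi(e_0)$.

\begin{lemma}\label{lemma:frames}
Let $F$ be a smooth map from a connected manifold to $G$, and suppose that $F^{-1}dF$ has the same image $\g h\subset\g g$ at all points. Then $\g h$ is a subalgebra, and $F$ takes values in one left coset of the corresponding connected subgroup $H$.
\end{lemma}

\begin{proof}
The form $\omega=F^{-1}dF$ satisfies $[\omega(X),\omega(Y)]=-d\omega(X,Y)\in\g h$. So $\g h$ is a subalgebra, and $F$ is tangent to the foliation of $G$ by left cosets of $H$.
\end{proof}

We apply the lemma to maps $F=(z,f_1,f_2)$ for which $\pi\circ z$ is a submersion onto~$M$. After moving $M$ by an element of $G$, we may assume that $F$ takes the value~$1$. Then $M\subset H\cdot o$ and $T_oM=\pi_*(\g he_0)$, so $M$ is an open part of $H\cdot o$.

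For example, let $f_1,f_2$ be a unitary frame of $T\bar M$ along $M$, and let $F=(z,f_1,f_2)\colon\tilde M\to G$. On $v$, the matrix $F^{-1}dF$ is $i$ times the identity. On a horizontal vector $X$, its first column consists of the components of $X$ and determines its first row, and the remaining block is the connection matrix of $\bar\nabla_X$. We say that $f_1,f_2$ has \emph{constant coefficients} if $TM$ has a frame for which these components and connection matrices are constant. In that case Lemma~\ref{lemma:frames} applies, and $H$ depends only on the constants.

We also use two standard facts about a closed subgroup $H\subset G$, see~\cite[Chapter~3]{BCO03}. The orbit $H\cdot o$ is principal if the isotropy group $H_o$ acts trivially on the normal space $\nu_o(H\cdot o)$. Moreover, the orbits are closed and embedded, so minimizing the distance to $H\cdot o$ shows that $\exp_o\nu_o(H\cdot o)$ meets every orbit.

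\section{Chen's surface}\label{sec:Chen}

This section is needed only for Theorem~B. The surface was found by Chen~\cite{C98}, see also~\cite{CT00}. We take as its definition the description as an orbit given in~\cite[Section~3]{DDV18}.

Regard $\C H^2$ as the solvable Lie group with left-invariant orthonormal frame $B$, $V$, $JV$, $Z=JB$, whose nonzero brackets are
\[
[B,V]=V,\qquad [B,JV]=JV,\qquad [B,Z]=2Z,\qquad [V,JV]=2Z.
\]
The fields $X_1=\sqrt2B+JV$ and $X_2=V+\sqrt2Z$ satisfy $[X_1,X_2]=\sqrt2X_2$. \emph{Chen's surface} is the connected subgroup that they generate. As $|X_1|^2=|X_2|^2=3$ and $\langle JX_1,X_2\rangle=1$, it is neither complex nor Lagrangian.

For $U,U'\in\R V\oplus\R JV$, the Koszul formula gives $\bar\nabla_B=0$ on left-invariant fields, and
\[
\bar\nabla_UB=-U,\quad \bar\nabla_ZB=-2Z,\quad \bar\nabla_ZU=-JU,\quad
\bar\nabla_UU'=\langle U,U'\rangle B+\langle JU,U'\rangle Z.
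\]
Hence the normal field $\zeta=B-\sqrt2JV$ satisfies $\bar\nabla_{X_1}\zeta=-X_1$ and $\bar\nabla_{X_2}\zeta=-3X_2$. So $\zeta$ is parallel, and so is a unit normal field orthogonal to it. Both fields are left-invariant, and therefore Chen's surface is Terng-isoparametric.

\section{Proof of Theorem A}\label{sec:A}

Let $M$ be isoparametric. Points and open sets are covered by the actions of the trivial group and of $G$, so we disregard them. A totally geodesic submanifold of $\bar M$ is complex or totally real, and hence the same holds for each normal space of $M$. By continuity and Lemma~\ref{lemma:surface}(b), $M$ is a hypersurface or a Lagrangian surface. In both cases $J\xi$ is tangent for every normal vector $\xi$, and the polynomial~\eqref{eq:p} is defined.

\begin{lemma}\label{lemma:p}
A hypersurface, or a Lagrangian surface with flat normal bundle, is isoparametric if and only if $p$ has constant coefficients for each parallel unit normal field~$\xi$.
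\end{lemma}

\begin{proof}
The normal spaces are tangent to geodesics or to totally geodesic real planes, so only the mean curvature condition is at issue. Let $\epsilon=1$; for $\epsilon=-1$ replace $\cos,\sin$ by $\cosh,\sinh$. For small $r$, the lift of the parallel submanifold determined by $r\xi$ is locally parametrized by $z_r=\cos r\,z+\sin r\,\xi$. The differential of $z_r$ is the endomorphism $\Psi_r=\cos r-\sin r\,A$ of $T_z\tilde M\subset\C^3$, and that of the radial field $\partial_rz_r$ is $\partial_r\Psi_r$. So the radial shape operator is $-(\partial_r\Psi_r)\Psi_r^{-1}$, and its trace is $-\partial_r\log\det\Psi_r$. The fibers of $\pi$ are geodesics, so this is also the trace of the radial shape operator in $\bar M$. Since $\Psi_0$ is the identity, these traces are independent of the point exactly when $\det\Psi_r$ is, that is, exactly when $p$ is.
\end{proof}

If $M$ is a hypersurface and $\det(x-S)=x^3-\sigma_1x^2+\sigma_2x-\sigma_3$, then~\eqref{eq:p} shows that
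\begin{equation}\label{eq:constants}
\sigma_1,\qquad\sigma_2,\qquad\sigma_3+\epsilon\alpha,\qquad\det S_0\qquad\text{are constant.}
\end{equation}
The next proposition supplies the missing invariant.

\begin{proposition}\label{prop:alpha}
On an isoparametric hypersurface of $\bar M$, the function $\alpha$ is constant.
\end{proposition}

\begin{proof}
We work on $\tilde M$, and in this proof $\nabla$ denotes its Levi-Civita connection. As $Q$ has constant curvature, the form $C(X,Y,Z)=\langle(\nabla_XA)Y,Z\rangle$ is totally symmetric. Let $\phi X$ be the tangential part of $iX$. The operator $\phi$ is skew-adjoint, and its kernel is spanned by $v$ and $Av$. Differentiating $v=iz$ and $Av=-i\xi$, we get
\begin{equation}\label{eq:dv}
\nabla_Xv=\phi X,\qquad (\nabla_XA)v=\phi AX-A\phi X.
\end{equation}

Write $p=x^4+p_1x^3+p_2x^2+p_3x+p_4$, and consider the following polynomial in $x$, whose coefficients are vector fields:
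\begin{equation}\label{eq:E}
\begin{aligned}
E(x)&=\adj(x-A)v\\
&=x^3v+x^2(A+p_1)v+x(A^2+p_1A+p_2)v+(A^3+p_1A^2+p_2A+p_3)v.
\end{aligned}
\end{equation}
Primes will denote derivatives with respect to $x$. We have $(x-A)E=pv$. By~\eqref{eq:constants},
\[
q:=\langle E,v\rangle=\epsilon\det(x-S)=q_0+\alpha,
\]
where $q_0$ is a polynomial with constant coefficients. Differentiating $(x-A)E=pv$ along $X$ gives $(x-A)\nabla_XE=(\nabla_XA)E+p\,\phi X$. We take the scalar product with $E$ and use $\langle\nabla_XE,v\rangle=X\alpha-\langle\phi X,E\rangle$. The result is the basic identity
\begin{equation}\label{eq:basic}
C(E,E,X)=p\,\bigl(X\alpha-2\langle\phi X,E\rangle\bigr).
\end{equation}

Suppose that $\alpha$ is not constant. We restrict ourselves to a nonempty open set on which $d\alpha\neq0$ and $\alpha$ avoids the finitely many values taken by $-q_0$ at the roots of $p$. There $p$ and $q$ are coprime. If $f(A)v=0$ for a polynomial $f$, then $fq/p=\langle(f(x)-f(A))(x-A)^{-1}v,v\rangle$ is a polynomial, so $p$ divides $f$. Hence $v,Av,A^2v,A^3v$ is a frame. In particular, every eigenspace of $A$ is a line, and the four coefficients of $E$ form a frame too.

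\smallskip
\emph{Step 1: $p$ has a triple root and a simple root.}
Consider the polynomial $g(x)=d\alpha(E(x))$. It is nonzero because $d\alpha\neq0$, and its degree is at most $2$ because $d\alpha(v)=0$. By~\eqref{eq:basic} we have $C(E,E,E)=pg$. Therefore $(pg)'=3C(E,E,E')$, which is divisible by $p$, again by~\eqref{eq:basic}. So $p$ divides $p'g$, which means that $g$ vanishes at every complex root of~$p$. Thus $p$ has at most two distinct roots.

If $p=f^2$ for a real quadratic $f$, then $f(A)^2=0$, and $f(A)v$ and $Af(A)v$ span a totally isotropic plane. This is impossible in a Riemannian or Lorentzian metric. It follows that $p=(x-\lambda)^3(x-\mu)$ with real $\lambda\neq\mu$, and that
\begin{equation}\label{eq:g}
g(\lambda)=g(\mu)=0,\qquad g'(\lambda)\neq0.
\end{equation}

\smallskip
\emph{Step 2: a Lie bracket.}
Put $N=E(\lambda)$, $N'=E'(\lambda)$ and $L=E(\mu)$. These fields vanish nowhere. From $(x-A)E=pv$ and its first two derivatives in $x$ we obtain
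\[
AN=\lambda N,\qquad (A-\lambda)N'=N,\qquad (A-\lambda)E''(\lambda)=2N',\qquad AL=\mu L.
\]
So $N,N',L$ are independent and lie in the image of $A-\lambda$, which is $N^\perp$. Hence they span~$N^\perp$. By~\eqref{eq:basic} and its derivative in $x$,
\[
C(N,N,\cdot)=C(N,N',\cdot)=C(L,L,\cdot)=0.
\]
The vector $(\nabla_LA)N=(\nabla_NA)L$ is therefore orthogonal to $N$, $N'$ and $L$, so it equals $kN$ for some function $k$. Modulo $\ker\phi$ we have $E(x)\equiv(x+p_1)A^2v+A^3v$, by~\eqref{eq:E}. Together with~\eqref{eq:dv}, this yields
\[
k\langle N,v\rangle=C(N,v,L)=(\lambda-\mu)\langle\phi N,L\rangle=(\lambda-\mu)^2\langle\phi A^2v,A^3v\rangle .
\]
The last expression is nonzero, since $A^2v$ and $A^3v$ span a complement of $\ker\phi$. Thus $k\neq0$.

Now differentiate $AN=\lambda N$ along $L$, and $AL=\mu L$ along $N$:
\[
(\lambda-A)\nabla_LN=kN,\qquad(\mu-A)\nabla_NL=kN.
\]
The first equation gives $\nabla_LN\in-kN'+\R N$, and the second gives $\nabla_NL\in\R N+\R L$. Hence $[L,N]\equiv-kN'$ modulo $N$ and $L$. By~\eqref{eq:g}, the functions $N\alpha$ and $L\alpha$ vanish identically. So $0=[L,N]\alpha=-kg'(\lambda)\neq0$, a contradiction.
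\end{proof}

It remains to construct the groups. The following two propositions do this, and so complete the proof of Theorem~A.

\begin{proposition}\label{prop:hypersurface}
An isoparametric hypersurface $M$ of $\bar M$ is an open part of a principal orbit of a polar action.
\end{proposition}

\begin{proof}
By~\eqref{eq:constants} and Proposition~\ref{prop:alpha}, $S$ and $S_0$ have constant eigenvalues. Write $ST=\alpha T+\beta U$, where $\beta\geq0$ and $U\in TM$ is a unit vector orthogonal to $T$. Then
\[
\sigma_2=\alpha\tr S_0+\det S_0-\beta^2,\qquad \sigma_3=\alpha\det S_0-\beta^2\langle SJU,JU\rangle .
\]
So $\beta$ is constant. If $\beta>0$, then $\langle SJU,JU\rangle$ is constant too, and the trace and determinant of $S_0$ force its other entries to be constant. If $\beta=0$, we choose $U$ to be an eigenvector of $S_0$. In either case $S$ has a constant matrix in the frame $T,U,JU$.

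Let $\phi$ now be the tangential part of $J$ on $M$, and put $P=\phi S-S\phi$ and $\kappa(X)=\langle\nabla_XU,JU\rangle$. Since $\nabla_XT=\phi SX$, the connection matrix of $M$ in our frame is $\Omega(X)+\kappa(X)\phi$, where $\Omega$ has constant components. Hence $\nabla_XS=[\Omega(X),S]+\kappa(X)P$, and by the Codazzi equation the tensor $\kappa(X)PY-\kappa(Y)PX$ has constant components.

If $P\neq0$, then $P$ has rank at least $2$, because it is self-adjoint and traceless. The linear map sending $\kappa$ to the above tensor is then injective, so $\kappa$ has constant components. Thus the unitary frame $\xi,U$ has constant coefficients.

If $P=0$, then $\beta=0$ and $S_0$ is scalar, so $S$ has the same matrix for every choice of $U$. We let $F$ run over the $5$-dimensional manifold of all frames $(z,\xi,U)$. The first two columns of $F^{-1}dF$ are the components of $X=dz$ and of $-AX$. They determine the third column except for its last entry, which is an arbitrary imaginary number since $U$ can be rotated. So $F^{-1}dF$ has constant image.

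In both cases, Lemma~\ref{lemma:frames} shows that $M$ is an open part of an orbit $H\cdot o$ of a connected subgroup $H\subset G$. We claim that the orbit $\bar H\cdot o$ of the closure of $H$ is still a hypersurface. Otherwise it is open and closed, and $\bar H$ is transitive. Since $\bar H$ normalizes $H$, the $H$-orbits then foliate $\bar M$ by hypersurfaces. As $\bar M$ is simply connected, this foliation is the kernel of a unit $1$-form $\theta$, which is $H$-invariant. For the Killing fields $X$ induced by $\g h$ we get $\iota_Xd\theta=\mathcal L_X\theta-d(\theta(X))=0$. A $2$-form whose kernel contains a hyperplane is zero, so $\theta=df$ for some function $f$. This function is $H$-invariant, hence $\bar H$-invariant, hence constant, which is absurd.

So $M$ is open in the closed hypersurface $\bar H\cdot o$. This hypersurface is two-sided because $\bar M$ is simply connected, and the connected group $\bar H$ preserves its unit normal field. The orbit is therefore principal. The normal geodesic through $o$ meets every orbit. It meets them orthogonally, since a Killing field has constant scalar product with the velocity of a geodesic.
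\end{proof}

\begin{proposition}\label{prop:Lagrangian}
An isoparametric Lagrangian surface $M$ of $\bar M$ is an open part of a principal orbit of a polar action.
\end{proposition}

\begin{proof}
For a parallel unit normal field $\xi$, formula~\eqref{eq:p} becomes
\begin{equation}\label{eq:p2}
p(x)=x^3-(\tr S)x^2+(\det S-\epsilon)x+\epsilon(\tr S-\alpha).
\end{equation}
So $\alpha=\langle S_\xi J\xi,J\xi\rangle$ is constant, by Lemma~\ref{lemma:p}. Let $\xi_1,\xi_2$ be a parallel orthonormal normal frame. From $\bar\nabla J=0$ it follows that $\langle S_{\xi_j}J\xi_k,J\xi_l\rangle$ is symmetric in $j,k,l$, so these functions are constant by polarization. Since $\bar\nabla_X\xi_j=-S_{\xi_j}X$, the unitary frame $\xi_1,\xi_2$ has constant coefficients. Thus $M$ is open in $H\cdot o$, where $\g h$ is the image of $F^{-1}dF$ for $F=(z,\xi_1,\xi_2)$.

The derivatives of $z,\xi_1,\xi_2$ are tangent to $\tilde M$, so they are real linear combinations of $iz,i\xi_1,i\xi_2$. Hence \emph{the matrices in $\g h$ are purely imaginary}, and $\g he_0=i\R^3$. The bracket of two purely imaginary matrices is real, so $\g h$ is abelian.

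Since $\g he_0$ spans $\C^3$, a complex matrix commuting with $\g h$ is determined by its value at $e_0$. This has two consequences. First, every such matrix lies in $\g h+i\g h$, and $(\g h+i\g h)\cap\g g=\g h$. So $H$ is the identity component of the centralizer of $\g h$ in $G$, and it is closed. Second, an element of $H$ that fixes $o$ is a scalar matrix and acts trivially on $\bar M$. So $H\cdot o$ is principal.

Finally, $\Sigma=\pi(Q\cap\R^3)=\exp_o(\nu_oM)$ is a totally geodesic real plane that meets every orbit. At a point $y\in Q\cap\R^3$, the tangent vectors to $Q\cap\R^3$ are real. They are therefore horizontal and orthogonal to $\g hy\subset i\R^3$. Thus $\Sigma$ is a section.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

Isoparametric submanifolds are Terng-isoparametric by~\eqref{eq:constants}, Proposition~\ref{prop:alpha} and~\eqref{eq:p2}. Chen's surface is Terng-isoparametric by Section~\ref{sec:Chen}. A curve is Terng-isoparametric exactly when its curvature vector is parallel in the normal bundle, that is, when it is part of a circle. Points and open sets are isoparametric. It remains to examine hypersurfaces and surfaces.

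\begin{proposition}
A hypersurface of $\bar M$ with constant principal curvatures is isoparametric.
\end{proposition}

\begin{proof}
We follow~\cite[Section~3]{BD07}. Orient $M$ so that the tangential part of $JX$ is $T\times X$, and take a local positive orthonormal frame with $SU_i=\lambda_iU_i$. Write
\[
T=\sum_i b_iU_i,\qquad \nabla_{U_i}U_k=w_i\times U_k,\qquad w_i=\sum_lw_{il}U_l,\qquad \delta_3=\lambda_1-\lambda_2.
\]
Here and below, every formula is understood together with its cyclic permutations. By~\eqref{eq:p} and Lemma~\ref{lemma:p}, it suffices to show that $\det(x-S_0)=\langle\adj(x-S)T,T\rangle$ is constant.

The Codazzi equation $(\nabla_{U_1}S)U_2-(\nabla_{U_2}S)U_1=\epsilon(U_3-3b_3T)$ has components
\begin{equation}\label{eq:Codazzi}
\delta_3w_{13}=-3\epsilon b_1b_3,\qquad \delta_3w_{23}=3\epsilon b_2b_3,\qquad 3\epsilon b_3^2=\epsilon+\delta_2w_{22}-\delta_1w_{11}.
\end{equation}
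If two principal curvatures agree, say $\delta_3=0$, then $b_3^2\in\{0,1\}$ is constant and we are done. So assume that no $\delta_i$ vanishes. We write $\equiv$ for equality modulo affine functions of $w_{11},w_{22},w_{33}$ with constant coefficients. Thus $b_i^2\equiv0$.

The relation $\nabla_XT=T\times SX$ says that $\sum_k(U_ib_k)U_k=T\times(w_i+\lambda_iU_i)$. In particular,
\[
U_1(b_2b_3)=(b_3^2-b_2^2)(w_{11}+\lambda_1)-b_1b_3w_{13}+b_1b_2w_{12}.
\]
Put $u=w_{33}(w_{11}+w_{22})-w_{11}w_{22}+w_{12}w_{21}$. From the last formula, \eqref{eq:Codazzi} and $\delta_1+\delta_2+\delta_3=0$ we get
\begin{align*}
U_1w_{23}-U_2w_{13}&=\frac{3\epsilon}{\delta_3}\bigl(U_1(b_2b_3)+U_2(b_3b_1)\bigr)
\equiv u+w_{13}^2+w_{23}^2-\frac{2}{\delta_3}(\delta_1w_{11}^2+\delta_2w_{22}^2),\\
w_{13}^2+w_{23}^2&=\frac{9b_3^2(1-b_3^2)}{\delta_3^2}\equiv-\frac{(\delta_1w_{11}-\delta_2w_{22})^2}{\delta_3^2}.
\end{align*}
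Therefore the sectional curvature of the plane spanned by $U_1$ and $U_2$ is
\[
K_{12}=U_2w_{13}-U_1w_{23}+u-w_{13}^2-w_{23}^2\equiv-\frac{2\delta_1\delta_2}{\delta_3^2}(w_{11}+w_{22})^2 .
\]
On the other hand, the Gauss equation gives $K_{12}=\lambda_1\lambda_2+\epsilon(1+3b_3^2)\equiv0$.

So in the variables $y_3=w_{11}+w_{22}$, $y_1$, $y_2$, each square $y_i^2$ equals a fixed affine function of $y_1,y_2,y_3$. Such a system has finitely many solutions, because its coordinate ring is spanned by the eight square-free monomials. Hence the $w_{ii}$ are constant, and by~\eqref{eq:Codazzi} so are the $b_i^2$.
\end{proof}

\begin{proposition}
A Terng-isoparametric surface $M$ of $\bar M$ is either isoparametric or congruent to an open part of Chen's surface.
\end{proposition}

\begin{proof}
Orient $M$, let $j$ be the rotation by a right angle in $TM$, and put $a=\langle JU_1,U_2\rangle$ for an orthonormal frame $U_1$, $U_2=jU_1$. Where $s=\sqrt{1-a^2}$ is nonzero, there is an isometry $\Phi\colon TM\to\nu M$ such that
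\begin{equation}\label{eq:J}
JX=a\,jX+s\,\Phi X,\qquad J\Phi X=-sX-a\,\Phi jX.
\end{equation}
This gives $\langle\bar R(U_1,U_2)\xi,\eta\rangle=\pm(3a^2-1)$ for any orthonormal normal frame $\xi,\eta$, and the same formula is clear where $s=0$. Take $\xi,\eta$ parallel and denote traceless parts by a circle. The square of the Ricci equation is
\begin{equation}\label{eq:Ricci}
(3a^2-1)^2=\tr(\mathring S_\xi^2)\tr(\mathring S_\eta^2)-\bigl(\tr\mathring S_\xi\mathring S_\eta\bigr)^2.
\end{equation}
The right side is constant, since $S_\xi$, $S_\eta$ and $S_{\xi+\eta}$ have constant eigenvalues. So $a$ is constant. By Lemma~\ref{lemma:surface}(b) and a choice of orientation, we may assume $0\leq a<1$.

If $a=0$, then $M$ is Lagrangian. For each parallel unit normal field $\xi$, the tangent field $J\xi$ is parallel, and $S_\xi$ is parallel by Lemma~\ref{lemma:surface}(a) or because it is a constant scalar. So $\alpha$ is constant, and $M$ is isoparametric by~\eqref{eq:p2} and Lemma~\ref{lemma:p}.

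Let $a>0$. By~\eqref{eq:J}, the tangential part of $\bar\nabla_XJY=J\bar\nabla_XY$ gives $\II(X,Y)=\Phi S_{\Phi Y}X$. Since $Sj+jS=(\tr S)j$ for any self-adjoint $S$, we obtain from this and from the normal part that
\[
S_{\Phi X}Y=S_{\Phi Y}X,\qquad \nabla^\perp_X\Phi Y=\Phi\Bigl(\nabla_XY-\frac as(\tr S_{\Phi X})jY\Bigr).
\]
Choose the parallel frame so that $\tr S_\eta=0$, $\tau=\tr S_\xi\geq0$, and $U_1=\Phi^{-1}\xi$, $U_2=\Phi^{-1}\eta$ is positively oriented. With $k=a\tau/s$, the last identities give
\[
S_\xi=\begin{pmatrix}\lambda_1&\mu\\ \mu&\lambda_2\end{pmatrix},\qquad
S_\eta=\begin{pmatrix}\mu&\lambda_2\\ \lambda_2&-\mu\end{pmatrix},\qquad
\nabla_XU_1=k\langle X,U_1\rangle U_2.
\]
As $k$ is constant, it follows that $K=-k^2$. If $\tau=0$, then~\eqref{eq:Gauss} and~\eqref{eq:Ricci} give $1+3a^2=2(\lambda_2^2+\mu^2)=|3a^2-1|$, which is impossible for $a>0$. So $\tau>0$. The constancy of $\tr S_\xi S_\eta=\mu\tau$ and of $\tr S_\eta^2$ now shows that $\mu$, $\lambda_2$ and $\lambda_1$ are constant.

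For $\zeta\in\{\xi,\eta\}$, the Codazzi equation thus reduces to $k[j,S_\zeta]U_2=-3\epsilon as\,\Phi^{-1}\zeta$. That is,
\[
k\mu=0,\qquad k(\lambda_1-\lambda_2)=2k\lambda_2=-3\epsilon as.
\]
Hence $\mu=0$, $\lambda_1=3\lambda_2$, $k=4a\lambda_2/s$ and $8\lambda_2^2=-3\epsilon s^2$. In particular $\epsilon=-1$ and $k^2=6a^2$. Equation~\eqref{eq:Gauss} becomes $-6a^2=-1-3a^2+\frac34(1-a^2)$, so $a=1/3$ and $\lambda_2=1/\sqrt3$.

We have determined all components of $J$ and $\bar\nabla$ in the frame $U_1,U_2,\xi,\eta$, and they are constants that do not depend on $M$. Fixed linear combinations of these fields form a unitary frame with constant coefficients. By~\S\ref{subsec:frames}, $M$ is congruent to an open part of an orbit $H\cdot o$ that does not depend on $M$. This applies to Chen's surface itself. Being complete, that surface is congruent to the whole orbit, and the proof is finished.
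\end{proof}

\begin{thebibliography}{99}

\bibitem{ADS04} D.~V.~Alekseevsky, A.~J.~Di Scala, The normal holonomy group of K\"ahler submanifolds, \emph{Proc. London Math. Soc.} (3) \textbf{89} (2004), 193--216.

\bibitem{BCO03} J.~Berndt, S.~Console, C.~Olmos, \emph{Submanifolds and holonomy}, Chapman \& Hall/CRC, Boca Raton, 2003.

\bibitem{BD07} J.~Berndt, J.~C.~D\'{\i}az-Ramos, Real hypersurfaces with constant principal curvatures in the complex hyperbolic plane, \emph{Proc. Amer. Math. Soc.} \textbf{135} (2007), 3349--3357.

\bibitem{BD13} J.~Berndt, J.~C.~D\'{\i}az-Ramos, Polar actions on the complex hyperbolic plane, \emph{Ann. Global Anal. Geom.} \textbf{43} (2013), 99--106.

\bibitem{Ca38} \'E.~Cartan, Familles de surfaces isoparam\'etriques dans les espaces \`a courbure constante, \emph{Ann. Mat. Pura Appl.} \textbf{17} (1938), 177--191.

\bibitem{C90} B.-Y.~Chen, \emph{Geometry of slant submanifolds}, Katholieke Universiteit Leuven, 1990.

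\bibitem{C98} B.-Y.~Chen, Special slant surfaces and a basic inequality, \emph{Results Math.} \textbf{33} (1998), 65--78.

\bibitem{CT00} B.-Y.~Chen, Y.~Tazawa, Slant submanifolds of complex projective and complex hyperbolic spaces, \emph{Glasgow Math. J.} \textbf{42} (2000), 439--454.

\bibitem{DDS17} J.~C.~D\'{\i}az-Ramos, M.~Dom\'{\i}nguez-V\'azquez, V.~Sanmart\'{\i}n-L\'opez, Isoparametric hypersurfaces in complex hyperbolic spaces, \emph{Adv. Math.} \textbf{314} (2017), 756--805.

\bibitem{DDV17} J.~C.~D\'{\i}az-Ramos, M.~Dom\'{\i}nguez-V\'azquez, C.~Vidal-Casti\~neira, Real hypersurfaces with two principal curvatures in complex projective and hyperbolic planes, \emph{J. Geom. Anal.} \textbf{27} (2017), 442--465.

\bibitem{DDV18} J.~C.~D\'{\i}az-Ramos, M.~Dom\'{\i}nguez-V\'azquez, C.~Vidal-Casti\~neira, Isoparametric submanifolds in two-dimensional complex space forms, \emph{Ann. Global Anal. Geom.} \textbf{53} (2018), 205--216; arXiv:1604.01237.

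\bibitem{Do16} M.~Dom\'{\i}nguez-V\'azquez, Isoparametric foliations on complex projective spaces, \emph{Trans. Amer. Math. Soc.} \textbf{368} (2016), 1211--1249.

\bibitem{GTY15} J.~Ge, Z.~Tang, W.~Yan, A filtration for isoparametric hypersurfaces in Riemannian manifolds, \emph{J. Math. Soc. Japan} \textbf{67} (2015), 1179--1212.

\bibitem{Gr74} P.~Griffiths, On Cartan's method of Lie groups and moving frames as applied to uniqueness and existence questions in differential geometry, \emph{Duke Math. J.} \textbf{41} (1974), 775--814.

\bibitem{HLO06} E.~Heintze, X.~Liu, C.~Olmos, Isoparametric submanifolds and a Chevalley-type restriction theorem, in \emph{Integrable systems, geometry, and topology}, AMS/IP Stud. Adv. Math. \textbf{36}, Amer. Math. Soc., 2006, 151--190.

\bibitem{PT99} F.~Podest\`a, G.~Thorbergsson, Polar actions on rank-one symmetric spaces, \emph{J. Differential Geom.} \textbf{53} (1999), 131--175.

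\bibitem{T85} C.-L.~Terng, Isoparametric submanifolds and their Coxeter groups, \emph{J. Differential Geom.} \textbf{21} (1985), 79--107.

\bibitem{W82} Q.-M.~Wang, Isoparametric hypersurfaces in complex projective spaces, in \emph{Proceedings of the 1980 Beijing Symposium on Differential Geometry and Differential Equations}, vol.~3, Science Press, Beijing, 1982, 1509--1523.

\bibitem{W83} Q.-M.~Wang, Real hypersurfaces with constant principal curvatures in complex projective spaces (I), \emph{Sci. Sinica Ser. A} \textbf{26} (1983), 1017--1024.

\end{thebibliography}

\end{document}
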